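\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ident}{\mathbf{1}}

\title{A short proof of the stability of invertible, frustration-free ground states against large perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann, De Roeck, Donvil and Fraas proved that an invertible, frustration-free ground state with local topological quantum order and polynomial local gaps is insensitive to distant perturbations, even large ones. We give a short proof of their theorem whose only outside input is the Lieb-Robinson bound. The energy cost of restoring the unperturbed state in a ball is bounded by the local energy itself, with no additive error, and one weighted sum over the radius of the ball then gives the decay. No intermediate length scale has to be chosen. As a consequence, the stretched exponential decay in the theorem now holds with every exponent below $1$.
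\end{abstract}

\section{Informal statement of the result}

We begin with a description in words and postpone the definitions to Section \ref{sec: setup}. Let $H=\sum_X h_X$ and $J=\sum_X j_X$ be Hamiltonians of a spin system on a finite graph $\Gamma$ of dimension $d$, with terms that decay almost exponentially in $\diam(X)$. The hypotheses are those of Bachmann, De Roeck, Donvil and Fraas \cite{BDDF}:
\begin{enumerate}
\item Every term of $J$ touches a region $\Gamma_j$. Neither the region nor the terms have to be small.
\item A single state $\Omega$ minimizes all the terms $h_X$.
\item Deep inside a ball, all ground states of the restriction of $H$ to that ball look like $\Omega$. This is local topological quantum order (LTQO).
\item The restriction of $H$ to a ball of radius $r$ has a gap at least of order $r^{-d_\gamma}$.
\item $\Omega$ is invertible: together with an auxiliary state, it can be prepared from a product state by a local evolution of unit duration.
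\end{enumerate}

\noindent\textbf{Informal claim on local stability:}
\emph{Let $\Phi$ be a ground state of $H+J$ and let $x$ be a site at distance $R$ from $\Gamma_j$. For every $\beta<1$ and every observable $O$ supported within distance $R/2$ of $x$,}
$$
|\langle\Phi,O\Phi\rangle-\langle\Omega,O\Omega\rangle|\le C(\beta)\,\|O\|\,e^{-R^\beta}.
$$

The theorem of \cite{BDDF} is this claim for $\beta<p$ and for observables within distance $R^p/2$ of $x$, where $p=1/(d+d_\gamma+2)$. Our aim is a simpler proof, and the better exponent is a by-product.

True exponential decay can fail under these hypotheses. On a chain of qubits $\{0,\ldots,L\}$, take $H=\sum_i n_i$ with $n_i=(\ident+\sigma^z_i)/2$, and $J=-n_0+\lambda\sigma^z_0\sigma^x_L$ with $\Gamma_j=\{0\}$. The choice $\lambda=e^{-L/\log L}$ is allowed. There is a ground state of $H+J$ with $\sigma^z_0=-1$, in which $\sigma^x_L$ has expectation $2\lambda/\sqrt{1+4\lambda^2}$. In $\Omega$ that expectation is zero.

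\subsection{Discussion}

\subsubsection{Comparison with the original proof}

We keep the variational idea of \cite{BDDF}. A `stitching map' replaces $\Phi$ by $\Omega$ inside a ball. This cannot lower the energy, so the energy that $\Phi$ had in the ball is at most the cost of the replacement. Each of the three steps that turn this idea into a proof becomes shorter.

\emph{The map.} In \cite{BDDF} the stitching map is built from the preparing evolution and a second, truncated evolution. Two appendices treat the generator of their quotient and the locality of the resulting map. We observe that the truncated evolution cancels. What is left is a reset of spins to a product state, and its properties can be read off directly (Lemma \ref{lem: stitching}).

\emph{The cost.} In \cite{BDDF} one fixes a collar of width $r$ around the cut, proves that stitching nearly preserves local ground spaces, and sorts the terms of $H$ into five classes. We let the map act on the Hamiltonian instead of the state. All error terms coming from $H$ then annihilate $\Omega$, and one operator inequality (Lemma \ref{lem: relative}) bounds them by the local energy. There is no collar and no additive error.

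\emph{The decay.} In \cite{BDDF} the resulting inequality is iterated over shells and $r$ is optimized, which produces the exponent $p$. We sum the inequality once against a slowly varying weight (Proposition \ref{prop: decay}).

\subsubsection{Origin of the tools}

Undoing a preparation, resetting a region and redoing the preparation is a known device. For circuits of finite depth it is the `replacement process' of Landau and Liu \cite{LL}, and it is used for ground state stability in \cite{CMS}. Lemma \ref{lem: relative} is a local form of the relative bound in the proofs of gap stability by Bravyi, Hastings and Michalakis \cite{BHM,BH} and by Michalakis and Zwolak \cite{MZ}, see also \cite{NSY2}. We prove the form that we need. In those works the relative bound has to be small. Here its size does not matter, because the weight can be made to vary as slowly as we like. This use of a weight is modelled on Agmon's method for elliptic equations \cite{Agmon}.

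\subsubsection{Related results}

For weakly interacting spins, Henheik, Teufel and Wessel \cite{HTW}, building on Yarotsky \cite{Yar}, obtain exponential decay without frustration-freeness. Capel, M\"obus and Schmidt-Brauns \cite{CMS} recently proved a counterpart of the theorem of \cite{BDDF} for power-law interactions, which also covers weak extensive errors and low-energy states. Their argument follows the scheme of \cite{BDDF}, including the iteration, and gives power-law decay. We do not treat those settings.

\section{Setup}\label{sec: setup}

The setting and the four assumptions are taken from \cite{BDDF}.

\subsection{Preliminaries}

\subsubsection{Spatial structure}
Let $\Gamma$ be a finite connected\footnote{Connectedness only keeps distances finite. Without it, no interaction term joins two components, and the proof applies with all sums over sites restricted to the component under consideration.} graph with graph distance $\dist$. Its balls $B_r(x)=\{y:\dist(x,y)\le r\}$ are required to satisfy
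$$
|B_r(x)|\le 1+C_\Gamma r^d .
$$
Each site carries a finite-dimensional Hilbert space $\caH_x$. We write $\caA$ for the algebra of operators on $\caH=\otimes_{x\in\Gamma}\caH_x$, and $\caA_X$ for the subalgebra of those supported in $X\subset\Gamma$.

\subsubsection{Locality}
Let $\caM$ be the set of non-increasing functions $m:[0,\infty)\to(0,\infty)$ with $\sup_r e^{r^\alpha}m(r)<\infty$ for every $0<\alpha<1$. For an interaction, that is, a family $q=(q_X)_{X\subset\Gamma}$ of self-adjoint operators with $q_X$ supported in $X$, put
$$
\|q\|_m=\sup_{x\in\Gamma}\sum_{X\ni x}\frac{\|q_X\|}{m(1+\diam(X))}.
$$

\subsubsection{Trace norms}
For a unit vector $\Psi$ we write $\rho_\Psi=|\Psi\rangle\langle\Psi|$ and $\langle O\rangle_\Psi=\langle\Psi,O\Psi\rangle$. Two states are compared on a region $X$ by
$$
|\rho_\Psi-\rho_{\Psi'}|_X:=\|\tr_{X^c}(\rho_\Psi-\rho_{\Psi'})\|_1=\sup_{O\in\caA_X,\ \|O\|\le1}|\langle O\rangle_\Psi-\langle O\rangle_{\Psi'}| .
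$$

\subsection{Spaces and Hamiltonian}
Let $H=\sum_X h_X$ and $J=\sum_X j_X$, where $\|h\|_{m_h}$ and $\|j\|_{m_j}$ are finite for some $m_h,m_j\in\caM$. There is a nonempty region $\Gamma_j\subset\Gamma$ such that $j_X=0$ whenever $X\cap\Gamma_j=\emptyset$. The restriction of $H$ to $Z$ with open boundary conditions (OBC) is $H_Z=\sum_{X\subset Z}h_X$. We write $P_Z$ for the orthogonal projection onto $\Ker(H_Z)$, and $\bar P=\ident-P$ for any projection $P$.

\subsection{Assumptions}

\begin{assumption}[Frustration-free ground state]\label{ass: ff}
There is a unit vector $\Omega\in\caH$ such that $h_X\ge0$ and $h_X\Omega=0$ for all $X$. We put $\mu=\rho_\Omega$.
\end{assumption}

In particular $P_{Z'}\le P_Z$ for $Z\subset Z'$.

\begin{assumption}[OBC-regularity, or LTQO]\label{ass: ltqo}
There are $m_O\in\caM$ and $d_O\ge0$ such that, for all sites $x$, integers $1\le k<r$ and unit vectors $\Psi\in\Ker(H_{B_r(x)})$,
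$$
|\rho_\Psi-\mu|_{B_{r-k}(x)}\le r^{d_O}m_O(k).
$$
\end{assumption}

\begin{assumption}[Local gap]\label{ass: gap}
There are $C_\gamma>0$ and $d_\gamma\ge0$ such that, for all sites $x$ and integers $r\ge1$, the nonzero eigenvalues of $H_{B_r(x)}$ are at least $(C_\gamma r^{d_\gamma})^{-1}$.
\end{assumption}

\subsubsection{Invertibility}
Attach a second finite-dimensional space $\caH'_x$ to each site, and let $\caH'=\otimes_x\caH'_x$ and $\widetilde\caH=\caH\otimes\caH'$. This is a spin system on $\Gamma$ with on-site spaces $\caH_x\otimes\caH'_x$. Its algebras are denoted by $\widetilde\caA$ and $\widetilde\caA_X$.

\begin{assumption}[Invertibility]\label{ass: inv}
There are interactions $q(t)$ on $\widetilde\caH$, measurable in $t\in[0,1]$, with $\sup_t\|q(t)\|_{m_I}\le C_I$ for some $m_I\in\caM$, and there are unit vectors $\Omega'\in\caH'$ and $\Pi_x\in\caH_x\otimes\caH'_x$, such that
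$$
\Omega\otimes\Omega'=U\Pi,\qquad \Pi=\otimes_{x\in\Gamma}\Pi_x .
$$
Here $U=U(1)$, and $U(t)=\ident+i\int_0^t du\,\sum_Xq_X(u)\,U(u)$.
\end{assumption}

\subsection{Result}

The \emph{parameters} are the functions $m_h,m_j,m_O,m_I$ and the numbers $d$, $d_O$, $d_\gamma$, $C_\Gamma$, $C_\gamma$, $C_I$, $\|h\|_{m_h}$, $\|j\|_{m_j}$.\footnote{The dependence on $m_O$ and on the last three numbers is left implicit in \cite{BDDF}. Those three can be absorbed by rescaling $m_I,m_h,m_j$.} Constants depend only on the parameters and on any arguments shown. They do not depend on $|\Gamma|$, on $|\Gamma_j|$ or on the dimensions of the on-site spaces.

\begin{theorem}\label{thm: main}
Under Assumptions \ref{ass: ff}--\ref{ass: inv} there is an $m\in\caM$, depending only on the parameters, such that every normalized ground state $\Phi$ of $H+J$ and every site $x$ satisfy
\begin{equation}\label{eq: main}
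|\rho_\Phi-\mu|_{B_{R/2}(x)}\le m(R),\qquad R=\dist(x,\Gamma_j).
\end{equation}
\end{theorem}

For $R\ge1$, $0<p\le1$ and $w>0$ we have $R^p\le R$ and $m(R)\le C(w)e^{-R^{1-w}}\le C(w)e^{-R^{p-w}}$. Hence
$$
|\rho_\Phi-\mu|_{B_{R^p/2}(x)}\le C(w)\,e^{-R^{p-w}} .
$$
The case $p=1/(d+d_\gamma+2)$ is Theorem 1 of \cite{BDDF}, which has no content for $R=0$.

\section{Proof of Theorem \ref{thm: main}}

From now on $C,c$ denote positive constants and $m$ denotes an element of $\caM$ determined by the parameters. All three may change at each occurrence. If $f(r)\le C(\alpha)e^{-c(\alpha)r^\alpha}$ for every $0<\alpha<1$, then $f\le m$: take for $m(r)$ the infimum of these bounds plus $e^{-r}$. Therefore $m$ absorbs polynomial factors, square roots, and fixed shifts and rescalings of its argument. It also absorbs the tail sums $\sum_{k\ge r}m(k)$ and $\sum_{z:\,\dist(y,z)\ge r}m(\dist(y,z))$.

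\begin{definition}
An operator $A$ in $\caA$ or $\widetilde\caA$ is \emph{localized at} the site $y$ if $\|A\|\le C$ and, for every $r\ge0$, there is an operator $O$ supported in $B_r(y)$ with $\|A-O\|\le m(r)$.
\end{definition}

The content of this definition is that $C$ and $m$ are uniform in $y$ and in all other labels of $A$. We regroup the Hamiltonians by sites:
$$
H=\sum_{y\in\Gamma}\hat h_y,\quad \hat h_y=\sum_{X\ni y}\frac{h_X}{|X|},\qquad\qquad
J=\sum_{y\in\Gamma_j}\hat\jmath_y,\quad \hat\jmath_y=\sum_{X\ni y}\frac{j_X}{|X\cap\Gamma_j|}.
$$
Dropping the terms with $\diam(X)>r$ shows that $\hat h_y$ and $\hat\jmath_y$ are localized at $y$. By Assumptions \ref{ass: ff} and \ref{ass: gap} we have $\hat h_y\ge0$, $\hat h_y\Omega=0$ and, for integers $r\ge1$,
\begin{equation}\label{eq: gap}
\bar P_{B_r(y)}\le C_\gamma r^{d_\gamma}H_{B_r(y)}\le C_\gamma r^{d_\gamma}\sum_{z\in B_r(y)}\hat h_z .
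\end{equation}
The only locality property of $U$ that we need is the following standard form of the Lieb-Robinson bound, see Appendix \ref{app: lr}.

\begin{lemma}\label{lem: lr}
If $A\in\widetilde\caA$ is localized at $y$, then so are $U^*AU$ and $UAU^*$.
\end{lemma}

\subsection{Stitching maps}

Define the isometry $T:\caH\to\widetilde\caH$ by $T\Psi=U^*(\Psi\otimes\Omega')$, and put $\tilde A=U^*(A\otimes\ident)U$ for $A\in\caA$. Then
$$
T\Omega=\Pi,\qquad \tilde AT=TA .
$$
For $Z\subset\Gamma$ let $\Pi_Z=\otimes_{x\in Z}\Pi_x$, and let $\bbE_Z(B)=\ident_Z\otimes\langle\Pi_Z|B|\Pi_Z\rangle$ be the partial expectation of $B\in\widetilde\caA$ in this vector. The stitching map is
\begin{equation}\label{eq: sigma}
\Sigma_Z:\caA\to\caA,\qquad \Sigma_Z(A)=T^*\,\bbE_Z(\tilde A)\,T .
\end{equation}
Both $\bbE_Z$ and $\Sigma_Z$ are linear, preserve positivity and the identity, and do not increase norms.\footnote{The map of \cite[Proposition 1]{BDDF} is the adjoint of \eqref{eq: sigma}. It is written there in terms of $\hat UU^*$, where $\hat U$ is generated by the terms of $q$ that do not cross the cut. Since $\hat U=\hat U_Z\otimes\hat U_{Z^c}$, this factor can be pulled out of the partial traces and cancels. We do not use this identification.}

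\begin{lemma}\label{lem: stitching}
Let $A\in\caA$ be localized at $y$. Then, uniformly in $Z$:
\begin{enumerate}
\item $\Sigma_Z(A)$ is localized at $y$.
\item If $B_r(y)\cap Z=\emptyset$, then $\|\Sigma_Z(A)-A\|\le m(r)$.
\item If $B_r(y)\subset Z$, then $\|\Sigma_Z(A)-\langle A\rangle_\Omega\ident\|\le m(r)$.
\item If $A\Omega=0$, then $\Sigma_Z(A)\Omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Sigma_Z$ is composed of the two conjugations in Lemma \ref{lem: lr} and of three contractions that do not enlarge supports: $A\mapsto A\otimes\ident$, the map $\bbE_Z$, and the partial expectation in $\Omega'$. This gives 1).

By Lemma \ref{lem: lr} there is an $O\in\widetilde\caA_{B_r(y)}$ with $\|\tilde A-O\|\le m(r)$. In case 2) we have $\bbE_Z(O)=O$, so $\|\bbE_Z(\tilde A)-\tilde A\|\le2m(r)$. In case 3) we have $\bbE_Z(O)=\langle O\rangle_\Pi\ident$, so $\|\bbE_Z(\tilde A)-\langle\tilde A\rangle_\Pi\ident\|\le2m(r)$. The two claims follow from $T^*\tilde AT=A$ and $\langle\tilde A\rangle_\Pi=\langle A\rangle_\Omega$.

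For 4), note that $\bbE_Z(\tilde A)\Pi=(|\Pi_Z\rangle\langle\Pi_Z|\otimes\ident_{Z^c})\tilde A\Pi$ and that $\tilde A\Pi=TA\Omega=0$.
\end{proof}

\subsection{A relative bound on the energy increase due to stitching}

We first show that a localized operator which annihilates $\Omega$ is dominated by the nearby energy.

\begin{lemma}\label{lem: relative}
Let $A=A^*\in\caA$ be localized at $y$, with $A\Omega=0$. Then
$$
A\le\|A\|^{1/2}\sum_{z\in\Gamma}m(\dist(y,z))\,\hat h_z .
$$
\end{lemma}

\begin{proof}
Put $P_0=\ident$ and $P_r=P_{B_r(y)}$ for $r=1,2,\ldots$, a decreasing sequence of projections. For $r\ge2$, choose $O$ supported in $B_{r/2}(y)$ with $\|A-O\|\le m(r)$. Then $\|O\|\le C$ and $\|O\Omega\|\le m(r)$. Assumption \ref{ass: ltqo} with $k=\lceil r/2\rceil$, applied to the observable $O^*O$, gives
$$
\|OP_r\|^2\le\|O\Omega\|^2+\|O\|^2\,r^{d_O}m_O(r/2)\le m(r).
$$
Hence $\|AP_r\|\le m(r)$, and this holds trivially for $r=0,1$ as well. Taking the geometric mean with the bound $\|AP_r\|\le\|A\|$, we get
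\begin{equation}\label{eq: AP}
\|AP_r\|\le\|A\|^{1/2}m(r),\qquad r\ge0 .
\end{equation}
Since $\bar P_0=0$ and $\|A-\bar P_rA\bar P_r\|\le2\|AP_r\|\to0$, we have $A=\sum_{r\ge1}G_r$ with
$$
G_r=\bar P_rA\bar P_r-\bar P_{r-1}A\bar P_{r-1}=(P_{r-1}-P_r)A\bar P_r+\bar P_{r-1}A(P_{r-1}-P_r).
$$
The first expression shows that $G_r=G_r^*=\bar P_rG_r\bar P_r$, and the second that $\|G_r\|\le2\|AP_{r-1}\|$. By \eqref{eq: AP} and \eqref{eq: gap},
$$
G_r\le\|G_r\|\,\bar P_r\le\|A\|^{1/2}m(r)\sum_{z\in B_r(y)}\hat h_z .
$$
Now sum over $r$, noting that $\hat h_z$ occurs only for $r\ge\dist(y,z)$.
\end{proof}

Fix a site $x$. We abbreviate $R=\dist(x,\Gamma_j)$, $|y|=\dist(x,y)$ and $\Sigma_s=\Sigma_{B_s(x)}$, and we write $\chi(\cdot)$ for an indicator.

\begin{lemma}\label{lem: cost}
For all integers $s\ge0$,
\begin{align}
\Sigma_s(H)-H&\le-\sum_{|z|\le s}\hat h_z+\sum_{y,z\in\Gamma}m\big(\big|s-|y|\big|\big)\,m(\dist(y,z))\,\hat h_z,\label{eq: cost H}\\
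\|\Sigma_s(J)-J\|&\le m(R)+C(1+s)^d\,\chi(2s\ge R).\label{eq: cost J}
\end{align}
\end{lemma}

\begin{proof}
We have
$$
\Sigma_s(H)-H=-\sum_{|z|\le s}\hat h_z+\sum_{y\in\Gamma}D_y,\qquad D_y=\Sigma_s(\hat h_y)-\chi(|y|>s)\,\hat h_y .
$$
Each $D_y$ is self-adjoint. By items 1) and 4) of Lemma \ref{lem: stitching}, it is localized at $y$ and annihilates $\Omega$. Moreover $\|D_y\|\le m(|s-|y||)$: use item 3) with $r=s-|y|$ if $|y|\le s$, and item 2) with $r=|y|-s-1$ otherwise. Applying Lemma \ref{lem: relative} to each $D_y$ gives \eqref{eq: cost H}.

Every $y\in\Gamma_j$ has $|y|\ge R$. If $|y|>2s$, then $B_{|y|/2}(y)$ does not meet $B_s(x)$, so $\|\Sigma_s(\hat\jmath_y)-\hat\jmath_y\|\le m(|y|)$ by item 2). These terms add up to at most $m(R)$. The remaining sites of $\Gamma_j$ lie in $B_{2s}(x)$, exist only if $2s\ge R$, and contribute at most $C$ each.
\end{proof}

\subsection{Weighted isoperimetry}

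Let $\Phi$ be a normalized ground state of $H+J$, and let $E_z=\langle\hat h_z\rangle_\Phi\ge0$ be its energy at the site $z$.

\begin{proposition}\label{prop: decay}
For every site $x$, we have $E_x\le m(\dist(x,\Gamma_j))$.
\end{proposition}

\begin{proof}
The operator inequality $H+J\ge\langle H+J\rangle_\Phi\ident$ is preserved by $\Sigma_s$. Therefore $\langle\Sigma_s(H+J)-(H+J)\rangle_\Phi\ge0$, and \eqref{eq: cost H} gives
\begin{equation}\label{eq: iso}
\sum_{|z|\le s}E_z\le\sum_{y,z}m\big(\big|s-|y|\big|\big)\,m(\dist(y,z))\,E_z+\|\Sigma_s(J)-J\| .
\end{equation}
Fix $0<\alpha<1$ and let $g(s)=e^{-\epsilon s^\alpha}$, with $0<\epsilon\le1$ to be chosen. We multiply \eqref{eq: iso} by $g(s)$, sum over $s\ge0$, and compare both sides with the finite sum
$$
W=\sum_{z\in\Gamma}g(|z|)E_z .
$$
The function $s\mapsto s^\alpha$ is increasing and subadditive, and $|z|\le s+|s-|y||+\dist(y,z)$. Hence
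$$
g(|z|+k)\ge g(|z|)\,g(k),\qquad g(s)\le g(|z|)\,e^{|s-|y||^\alpha}e^{\dist(y,z)^\alpha}.
$$
By the first inequality, the left side of \eqref{eq: iso} sums to at least $W\sum_{k\ge0}g(k)$. By the second, summing first over $s$ and then over $y$, the double sum in \eqref{eq: iso} contributes at most $KW$, where
$$
K=\Big(\sum_{k\in\mathbb Z}m(|k|)\,e^{|k|^\alpha}\Big)\Big(\sum_{k\ge0}(1+C_\Gamma k^d)\,m(k)\,e^{k^\alpha}\Big)<\infty .
$$
The constant $K$ does not depend on $\epsilon$, whereas $\sum_kg(k)\to\infty$ as $\epsilon\to0$. Choose $\epsilon=c(\alpha)$ such that $\sum_kg(k)\ge K+1$. Subtracting $KW$ and using \eqref{eq: cost J}, we obtain
$$
E_x\le W\le m(R)\sum_{s\ge0}g(s)+C\sum_{s\ge R/2}(1+s)^dg(s)\le C(\alpha)\,e^{-c(\alpha)R^\alpha}.
$$
As $\alpha$ was arbitrary, $E_x\le m(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We pass from the energy to the state as in \cite{BDDF}. The left side of \eqref{eq: main} is at most $2$, so we may assume $R\ge4$. Put $k=\lfloor R/4\rfloor$, $r=\lfloor R/2\rfloor+k$ and $P=P_{B_r(x)}$. All sites of $B_r(x)$ are at distance at least $R/4$ from $\Gamma_j$. By \eqref{eq: gap} and Proposition \ref{prop: decay},
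$$
\|\bar P\Phi\|^2\le C_\gamma r^{d_\gamma}\sum_{z\in B_r(x)}E_z\le m(R).
$$
Let $O$ be supported in $B_{R/2}(x)=B_{r-k}(x)$ with $\|O\|\le1$, and put $O_0=O-\langle O\rangle_\Omega\ident$, so that $\|O_0\|\le2$. The vector $P\Phi$ lies in $\Ker(H_{B_r(x)})$ and has norm at most $1$. Assumption \ref{ass: ltqo} therefore gives
\[
|\langle O_0\rangle_\Phi|\le|\langle P\Phi,O_0P\Phi\rangle|+4\|\bar P\Phi\|\le r^{d_O}m_O(k)+4\|\bar P\Phi\|\le m(R).\qedhere
\]
\end{proof}

\noindent\textbf{Remark.}
Assumptions \ref{ass: ltqo} and \ref{ass: gap} are stated for all radii, as in \cite{BDDF}, but very large balls are not essential. Suppose that they hold only for $r\le n$. Stopping the telescoping sum at $r=n$ adds a term $\|A\|^{1/2}m(n)\ident$ in Lemma \ref{lem: relative}. This adds at most $(1+s)^dm(n)$ to \eqref{eq: iso}, and hence $m(n)$ to the bound in Proposition \ref{prop: decay}, where $C(\alpha)m(n)$ is absorbed as before once $R$ is replaced by $\min(R,n)$. So \eqref{eq: main} holds with $\min(R,n)$ in place of $R$.

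\appendix

\section{Appendix: Locality estimates}\label{app: lr}

We derive Lemma \ref{lem: lr} from the Lieb-Robinson bound \cite{LR}, which we quote in a slightly weakened form of \cite[Theorem 3.1]{NSY1}.

\begin{theorem}[Lieb-Robinson bound]\label{thm: lr}
Let $F$ be a positive non-increasing function, and let $C_F,N$ be such that, for all sites $x,y$ and all $t\in[0,1]$,
\begin{gather*}
\sum_{z}F(\dist(x,z))F(\dist(z,y))\le C_FF(\dist(x,y)),\\
\sum_{X\supset\{x,y\}}\|q_X(t)\|\le NF(\dist(x,y)).
\end{gather*}
Then, for $O\in\widetilde\caA_X$ and $O'\in\widetilde\caA_Y$ with $X\cap Y=\emptyset$,
$$
\|[U^*OU,O']\|\le\frac{2e^{2C_FN}}{C_F}\,\|O\|\,\|O'\|\sum_{x\in X,\,y\in Y}F(\dist(x,y)).
$$
\end{theorem}

In \cite{NSY1} the interaction is continuous in $t$. The measurable case follows by mollifying in $t$, which preserves the hypothesis and changes $U$ arbitrarily little. The bound also holds for $UOU^*$, because $\|[UOU^*,O']\|=\|[U^*O'U,O]\|$.

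\begin{proof}[Proof of Lemma \ref{lem: lr}]
Fix $0<\alpha<1$ and take $F(r)=e^{-r^\alpha}(1+r)^{-d-2}$. The volume bound gives $\sum_z(1+\dist(x,z))^{-d-2}\le C$. The first hypothesis then holds with a constant $C_F$, since $r^\alpha$ is subadditive and one of $\dist(x,z)$, $\dist(z,y)$ is at least $\dist(x,y)/2$. The second holds with $N=C(\alpha)$, since its left side is at most $C_Im_I(\dist(x,y))$.

Given $r$, choose $O$ supported in $X=B_{r/2}(y)$ with $\|A-O\|\le m(r)$, and let $Y=\Gamma\setminus B_r(y)$. As in \cite{BHV}, average $v^*(U^*OU)v$ over the unitaries $v\in\widetilde\caA_Y$ with respect to Haar measure. The average commutes with $\widetilde\caA_Y$, so it is supported in $B_r(y)$. By Theorem \ref{thm: lr}, its distance from $U^*OU$ is at most
$$
\sup_v\|[U^*OU,v]\|\le C(\alpha)\,|X|\,e^{-(r/2)^\alpha}.
$$
This holds for every $\alpha$, so the average is within $m(r)$ of $U^*AU$. The same argument applies to $UAU^*$.
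\end{proof}

\end{document}
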